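\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Monochromatic path partitions in Gallai colourings and local colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Gy\'arf\'as's path partition conjecture for Gallai colourings, in a strong form: if an edge-coloured complete graph has no rainbow triangle, then for every ordering of the colours it has a Hamilton cycle along which the colours appear in that order.
We also show that the known path partition theorems for three colours fail for $3$-local colourings. Such a colouring of $K_n$ may need four monochromatic paths, and an $r$-local colouring of $K_{n,n}$ may need $3r-3$. The latter bound answers a question left open by Lang and Stein, for every $r\ge 3$.
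\end{abstract}

\section{Introduction}

How many disjoint monochromatic paths does it take to cover the vertices of an edge-coloured complete graph? Throughout, a single vertex counts as a monochromatic path. Gerencs\'er and Gy\'arf\'as~\cite{GG} noted that two paths are enough if there are two colours. In 1989, Gy\'arf\'as~\cite{Gy89} conjectured that $r$ paths are enough if there are $r$ colours, and Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} later made the same conjecture for cycles.

Pokrovskiy~\cite{P14} proved the path conjecture for $r=3$, although in this case one can no longer ask for the paths to have different colours. He also disproved the cycle conjecture for all $r\ge 3$. Very recently, Liu and Wu~\cite{LW} showed that the path conjecture is false for $r=4$.

This leaves the problem of deciding for which colourings the conjecture does hold. We consider two standard generalisations of $2$-colourings, Gallai colourings and local colourings, and obtain opposite answers.

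A {\it Gallai colouring} is an edge-colouring of $K_n$, with any number of colours, in which no triangle has three different colours. A number of Ramsey-type results have been carried over from $2$-colourings to Gallai colourings (see~\cite{GSSS,GS04}), but as far as we know, the path partition problem has not been solved for them. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge 3$, and let $c$ be a Gallai colouring of $K_n$ whose colours are integers. Then $K_n$ has a Hamilton cycle $v_1v_2\ldots v_nv_1$ with
$$c(v_1v_2)\le c(v_2v_3)\le\ldots\le c(v_{n-1}v_n)\le c(v_nv_1).$$
\end{theorem}

As we are free to rename the colours, their order on the cycle can be prescribed. Cutting the cycle at the colour changes gives Gy\'arf\'as's conjecture for Gallai colourings, with paths of different colours.

\begin{corollary}\label{gallaipaths}
For any Gallai colouring of $K_n$ with $r$ colours, $V(K_n)$ can be partitioned into at most $r$ monochromatic paths, no two of the same colour. The bound $r$ is best possible for every $r$, even if colours may be repeated.
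\end{corollary}

The closest earlier result we are aware of is due to Schaudt and Stein~\cite{SS}. They showed that a $2$-edge-coloured complete multipartite graph with at least three classes, none containing more than half of the vertices, has a partition into two monochromatic paths of different colours.

Theorem~\ref{main} can also be read as a statement on tight paths. Call an ordered triple $(x,y,z)$ an edge if $c(xy)\le c(yz)$. In a Gallai colouring, at least four of the six orderings of any three vertices are edges, and Theorem~\ref{main} provides a spanning tight path. Whether this density condition alone forces a spanning tight path is left open by Devine and Milans~\cite{DM}, and we do not resolve that question here.

We now turn to the second class. An edge-colouring is {\it $r$-local} if each vertex is incident with edges of at most $r$ colours; the total number of colours is not restricted. For $r=2$, passing to local colourings costs nothing: Conlon and Stein~\cite{CS} proved that two monochromatic cycles partition any $2$-locally coloured $K_n$. One might therefore hope that Pokrovskiy's theorem extends to $3$-local colourings. It does not, even approximately.

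\begin{theorem}\label{local}
For every $m\ge 3$ there is a $3$-local colouring of $K_{93m}$ in which any three disjoint monochromatic paths leave at least $m$ vertices uncovered.
\end{theorem}

For the complete bipartite graph $K_{n,n}$, Pokrovskiy~\cite{P14} conjectured that $2r-1$ monochromatic paths suffice in any $r$-colouring. For $r=3$, Lang, Schaudt and Stein~\cite{LSS} showed that five disjoint monochromatic cycles cover all but $o(n)$ vertices; see~\cite{LW} for a construction with four colours. Lang and Stein~\cite{LS} proved that three paths partition any $2$-locally coloured $K_{n,n}$, and left open whether an $r$-local colouring can require more than $2r-1$ paths. We show that this happens for every $r\ge 3$.

\begin{theorem}\label{localbip}
For every $r\ge 2$ there is a constant $C_r$ such that the following holds for all $m\ge 3r$ and $n=C_rm$. There is an $r$-local colouring of $K_{n,n}$ in which any $3r-4$ disjoint monochromatic paths leave at least $m$ vertices uncovered.
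\end{theorem}

For $r=2$, this matches the theorem of Lang and Stein. For $r=3$, it shows that six paths may be needed to cover almost all vertices, one more than in any $3$-colouring. So in both host graphs, $r=3$ is the least value for which local colourings behave differently from ordinary ones. We stress that Theorems~\ref{local} and~\ref{localbip} are lower bounds only. In particular, we do not know whether four paths always suffice in a $3$-local colouring of $K_n$.

Section~\ref{secgallai} is devoted to Gallai colourings and contains the proofs of Theorem~\ref{main} and Corollary~\ref{gallaipaths}. Theorems~\ref{local} and~\ref{localbip} are proved in Section~\ref{seclocal}.

\section{Gallai colourings}\label{secgallai}

\subsection{Monotone cycles}

We rely on Gallai's structure theorem, in the form given in~\cite{GS04}.

\begin{theorem}[Gallai~\cite{Ga}]\label{gallai}
For any Gallai colouring of $K_n$ with $n\ge 2$, there is a partition of $V(K_n)$ into at least two non-empty parts such that
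\begin{enumerate}[(a)]
\item at most two colours appear on edges joining different parts; and
\item for any two parts, all edges between them have the same colour.
\end{enumerate}
\end{theorem}

The plan is to take a longest cycle that runs between the parts and changes colour at most twice. Extending such a path or cycle at a point where the colour changes is the method of Gerencs\'er and Gy\'arf\'as~\cite{GG}; see~\cite{Gy83,St} for versions with cycles. In our setting the extension can fail, but only if all missing vertices lie in one part. We then use induction on that part, and splice the pieces of our cycle into the cycle we obtain.

In this section a {\it cycle} is a cyclic sequence of at least two distinct vertices. A cycle on two vertices traverses the edge between them twice, and we regard the two traversals as different edges.

\begin{definition}[Monotone cycle, turning point]
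A cycle is {\em monotone} if its edges can be listed in cyclic order as $e_1,\ldots,e_k$ so that $c(e_1)\le\ldots\le c(e_k)$. A vertex of a cycle is a {\em turning point} if its two edges on the cycle have different colours.
\end{definition}

The next lemma tells us where to splice.

\begin{lemma}\label{replace}
Let $k\ge 2$, and let $c_1\le\ldots\le c_k$ and $i<j$ be integers.
\begin{enumerate}[(a)]
\item There is an index $p$ such that the sequence remains non-decreasing when $c_p$ is replaced with $i$.
\item There are indices $p<q$ such that the sequence remains non-decreasing when $c_p$ is replaced with $i$ and $c_q$ is replaced with $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the least $p\le k-1$ with $c_{p+1}\ge i$, and take $p=k$ if there is none. All entries before position $p$ are smaller than $i$, and all entries after it are at least $i$.

For (b), take the least $p\le k-1$ with $c_{p+1}\ge i$, and take $p=k-1$ if there is none. Then take the largest $q\in\{p+1,\ldots,k\}$ with $c_{q-1}\le j$, and take $q=p+1$ if there is none. The entries before position $p$ are smaller than $i$, and the entries after position $q$ are larger than $j$. If there are any entries strictly between positions $p$ and $q$, then $p\le k-2$ and $q\ge p+2$. So $c_{p+1}\ge i$ and $c_{q-1}\le j$, and these entries lie between $i$ and $j$.
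\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $n\ge 2$ that every Gallai colouring of $K_n$ has a spanning monotone cycle. This is clear for $n=2$, so let $n\ge 3$.

Take a partition as in Theorem~\ref{gallai}, and say that all edges between different parts are red or blue. Call a cycle {\it crossing} if each of its edges joins two different parts and it has at most two turning points. A crossing cycle is either monochromatic, or the union of a red path and a blue path. In both cases it is monotone.

Any two vertices from different parts form a crossing cycle. Let $C$ be a longest crossing cycle, and let $L$ be the set of vertices outside $C$. If $L=\emptyset$ we are done, so assume otherwise.

\medskip
{\it Case 1: $C$ is not monochromatic.} Then $C$ has exactly two turning points, $u$ and $z$. We claim that
\begin{equation}\label{samepart}
\text{there is a part $A$ with $L\cup\{u,z\}\subseteq A$.}
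\end{equation}

To see this, suppose that some $w\in L$ is not in the part of $u$. By colour symmetry, we may assume that $uw$ is red. Let $u'$ be the neighbour of $u$ on $C$ for which $uu'$ is blue. Since $uw$ and $uu'$ have different colours, Theorem~\ref{gallai}(b) implies that $w$ and $u'$ lie in different parts. Replace the edge $uu'$ of $C$ with the path $uwu'$. The new cycle consists of the red path of $C$, the red edge $uw$, the edge $wu'$, and what is left of the blue path of $C$. Whether $wu'$ is red or blue, this is a crossing cycle, contrary to the choice of $C$. So every vertex of $L$ is in the part of $u$, and by the same argument, in the part of $z$. As $L\ne\emptyset$, this proves~\eqref{samepart}.

By~\eqref{samepart}, the vertices $u$ and $z$ are not consecutive on $C$. Hence $C-\{u,z\}$ consists of two non-empty paths: a path $Q_1$, the interior of the red $u$--$z$ path, and a path $Q_2$, the interior of the blue one. Each end of $Q_1$ lies outside $A$ and sends a red edge to $u$ or to $z$, and similarly for $Q_2$ and blue. So by Theorem~\ref{gallai}(b),
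\begin{equation}\label{ends}
\begin{gathered}
\text{the ends of $Q_1$ send only red edges to $A$, and}\\
\text{the ends of $Q_2$ send only blue edges to $A$.}
\end{gathered}
\end{equation}

Set $A':=L\cup\{u,z\}$. The sets $A'$, $V(Q_1)$ and $V(Q_2)$ partition $V(K_n)$, and $3\le |A'|<n$. By induction, there is a monotone cycle $C'$ with vertex set $A'$. List its edges as $e_1,\ldots,e_k$, in cyclic order and with non-decreasing colours. By Lemma~\ref{replace}(b), there are two distinct edges $xy$ and $x'y'$ in this list such that the sequence of colours remains non-decreasing if the colour of $xy$ is changed to red and the colour of $x'y'$ is changed to blue.

Now replace $xy$ with the path $xQ_1y$, and replace $x'y'$ with the path $x'Q_2y'$. Since $A'\subseteq A$, it follows from~\eqref{ends} that the first of these paths is red and the second is blue. The resulting cycle is therefore spanning and monotone.

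\medskip
{\it Case 2: $C$ is monochromatic.} Say $C$ is red. Note that
\begin{equation}\label{alternate}
\text{if a part contains a vertex of $L$, then it meets every edge of $C$.}
\end{equation}
Indeed, if $w\in L$ and neither end of an edge $xy$ of $C$ is in the part of $w$, then we can replace $xy$ with $xwy$. For any colours of $xw$ and $wy$, this gives a longer crossing cycle.

Suppose that $L$ contains vertices $w\in A$ and $w'\in B$, for two different parts $A$ and $B$. By~\eqref{alternate}, $C$ has an edge $xy$ with $x\in A$ and $y\in B$. So all edges between $A$ and $B$ are red, and replacing $xy$ with $xw'wy$ gives a longer crossing cycle, a contradiction. Thus $L$ is contained in a single part $A$.

By~\eqref{alternate}, there is a vertex $u\in A\cap V(C)$. The ends of the red path $Q:=C-u$ lie outside $A$ and send red edges to $u$, and hence to all of $A$. By induction, $L\cup\{u\}$ is spanned by a monotone cycle $C'$. Using Lemma~\ref{replace}(a), we find an edge $xy$ of $C'$ whose replacement with the red path $xQy$ keeps the cycle monotone. The new cycle is spanning, which completes the proof.
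\end{proof}

\subsection{Path partitions}

All our lower bounds use the same elementary count. Given disjoint monochromatic paths, we assign a colour to each of them, giving a one-vertex path any colour that appears at its vertex. We refer to the set of assigned colours as the {\it colour set} of the paths.

\begin{lemma}\label{count}
Let $P_1,\ldots,P_q$ be disjoint monochromatic paths with colour set $S$. Let $I$ be a set of vertices spanning no edge with a colour from $S$, and let $N$ be the set of vertices joined to $I$ by an edge with a colour from $S$. Then the paths cover at most $|N|+q$ vertices of $I$.
\end{lemma}

\begin{proof}
Direct each path. Every covered vertex of $I$ is either the last vertex of its path, or is followed by a vertex of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gallaipaths}]
We may assume that $n\ge 3$. Take the cycle $v_1\ldots v_nv_1$ from Theorem~\ref{main}, and set $v_{n+1}:=v_1$. For each colour $i$, the indices $t$ with $c(v_tv_{t+1})=i$ form an interval, so the corresponding vertices $v_t$ form a (possibly empty) path of colour $i$. These paths partition $V(K_n)$.

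For the lower bound, we observe that the standard example (see~\cite{EGP}) is a Gallai colouring. Take disjoint sets $U_1,\ldots,U_r$ with $|U_i|=2^ir$, and for $i\le j$ give colour $i$ to all edges with one end in $U_i$ and the other in $U_j$. Every triangle has two edges of the same colour, namely those at a vertex from the set of least index. Given fewer than $r$ disjoint monochromatic paths, let $i$ be a colour missing from their colour set. By Lemma~\ref{count}, they cover at most $\sum_{j<i}|U_j|+r-1<|U_i|$ vertices of $U_i$.
\end{proof}

\section{Local colourings}\label{seclocal}

The {\it palette} of a vertex is the set of colours appearing on its edges. In both constructions below, the vertex set is divided into classes of size at least $m$, and vertices in the same class have the same palette. Consequently,
\begin{equation}\label{hit}
\begin{gathered}
\text{if disjoint monochromatic paths miss fewer than $m$ vertices,}\\
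\text{then their colour set meets the palette of every class.}
\end{gathered}
\end{equation}
As in the example from~\cite{EGP} above, small classes serve to force colours into the colour set. We choose the sizes of the large classes so that no small set of colours meeting all palettes can cover them.

\subsection{Complete graphs}

The palettes in our first construction are the lines of the Fano plane.

\begin{proof}[Proof of Theorem~\ref{local}]
We use seven colours: the colour $0$, and the six pairs $ij$ of distinct elements of $\{1,2,3,4\}$. Indices are taken modulo $4$. Let
$$M_1=\{12,34\},\qquad M_2=\{14,23\},\qquad M_3=\{13,24\}.$$
Take disjoint classes $V_1,V_2,V_3,V_4$ of sizes $15m$, $20m$, $25m$, $30m$, respectively, and classes $W_1,W_2,W_3$ of size $m$ each. Write $W:=W_1\cup W_2\cup W_3$. Colour the edges as follows.
\begin{itemize}
\item For $i\neq j$, edges between $V_i$ and $V_j$ get colour $ij$.
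\item Edges inside $V_i$ get colour $\{i,i+1\}$.
\item Edges between $V_i$ and $W_\ell$ get the colour from $M_\ell$ that contains $i$.
\item Edges inside $W$ get colour $0$.
\end{itemize}
The palette of $V_i$ consists of the three pairs containing $i$, and the palette of $W_\ell$ is $M_\ell\cup\{0\}$. So the colouring is $3$-local.

Suppose that three disjoint monochromatic paths, with colour set $S$, miss fewer than $m$ vertices. We claim that there is a set $I$, spanning no edge with a colour from $S$, such that the set $N$ from Lemma~\ref{count} satisfies
\begin{equation}\label{deficit}
|I|-|N|\ge 2m.
\end{equation}
Then at least $2m-3\ge m$ vertices of $I$ are uncovered, which is the desired contradiction.

First assume that $0\in S$. By~\eqref{hit}, the other colours of $S$, of which there are at most two, together contain all of $1,2,3,4$. So $S=M_\ell\cup\{0\}$ for some $\ell$. If $\ell=1$, take $I=V_4$. Its edges have colour $14\notin S$, and $N\subseteq V_3\cup W$. If $\ell\in\{2,3\}$, take $I=V_3$. Its edges have colour $34\notin S$, and $N$ is contained in $V_2\cup W$ or in $V_1\cup W$, respectively. In all three cases, $|I|-|N|\ge 5m-|W|=2m$.

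Now assume that $0\notin S$. By~\eqref{hit}, $S$ contains exactly one pair from each of $M_1,M_2,M_3$. Viewed as edges on $\{1,2,3,4\}$, three such pairs form a triangle or a star. A triangle misses the palette of one of the classes $V_i$, so $S$ consists of the three pairs containing some $p$. Take $I=V_{p+1}\cup V_{p+2}$. The edges inside $I$ have colours $\{p+1,p+2\}$ and $\{p+2,p+3\}$, which are not in $S$, and $N\subseteq V_p\cup W$. As $|I|\ge 35m$ and $|V_p\cup W|\le 33m$, we again obtain~\eqref{deficit}.
\end{proof}

Since every cycle contains a spanning path, Theorem~\ref{local} holds for cycles as well. The same goes for Theorem~\ref{localbip}.

\subsection{Complete bipartite graphs}

We start from a blow-up of $K_{r,r}$ with one colour for each pair of classes, a variant of the colouring behind the bound $2r-1$ in~\cite{P14}. To one side we add a small class for every palette that is compatible with the other side.

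\begin{proof}[Proof of Theorem~\ref{localbip}]
Write $[r]=\{1,\ldots,r\}$, and set
$$s:=r^rm,\qquad t:=s+2m,\qquad a:=(r-1)t,\qquad b:=rt+\frac{r^r-1}{r-1}\,m.$$
One side of our graph consists of classes $A_1,\ldots,A_r$ of size $a$, together with a class $A_f$ of size $m$ for each function $f\colon[r]\to[r]$. The classes $A_f$ have $s$ vertices in total. The other side consists of classes $B_1,\ldots,B_{r-1}$ of size $b$, and a class $B_r$ of size $m$. Since
$$(r-1)b+m=r(r-1)t+r^rm=ra+s,$$
both sides have the same size $n$, and $C_r:=n/m$ depends only on $r$.

The colours are the pairs $(i,j)\in[r]\times[r]$. Give colour $(i,j)$ to the edges between $A_i$ and $B_j$, and colour $(f(j),j)$ to the edges between $A_f$ and $B_j$. Every palette has exactly $r$ colours.

Suppose that at most $3r-4$ disjoint monochromatic paths miss fewer than $m$ vertices, and let $S$ be their colour set. For $j\in[r]$, let $d_j$ be the number of colours of the form $(i,j)$ in $S$. Applying~\eqref{hit} to $B_r$, we see that $d_r\ge 1$. We claim that
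\begin{equation}\label{full}
\text{$d_j=r$ for some $j\in[r]$.}
\end{equation}
Otherwise, we can pick for each $j$ a value $f(j)$ with $(f(j),j)\notin S$. Then $S$ misses the palette of $A_f$, contradicting~\eqref{hit}. This proves~\eqref{full}.

Next, we claim that
\begin{equation}\label{two}
\text{$d_j\ge 2$ for all $j\le r-1$.}
\end{equation}
Indeed, if $d_j\le 1$, then all edges at $B_j$ with a colour from $S$ lead to one class $A_i$ or to the classes $A_f$. By Lemma~\ref{count}, the number of uncovered vertices in $B_j$ is then at least
$$b-(a+s)-3r\ge t-s-3r=2m-3r\ge m,$$
a contradiction. This proves~\eqref{two}.

If the index $j$ in~\eqref{full} is $r$, then $|S|\ge r+2(r-1)=3r-2$ by~\eqref{two}. Otherwise, $|S|\ge r+2(r-2)+d_r\ge 3r-3$. Both are impossible, as there are at most $3r-4$ paths.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} D.~Conlon and M.~Stein, Monochromatic cycle partitions in local edge colorings, {\it J. Graph Theory} 81 (2016), 134--145.

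\bibitem{DM} R.~C.~Devine and K.~G.~Milans, Tight paths in fully directed hypergraphs, arXiv:2601.00144 (2026).

\bibitem{EGP} P.~Erd\H{o}s, A.~Gy\'arf\'as and L.~Pyber, Vertex coverings by monochromatic cycles and trees, {\it J. Combin. Theory Ser. B} 51 (1991), 90--95.

\bibitem{Ga} T.~Gallai, Transitiv orientierbare Graphen, {\it Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as, On Ramsey-type problems, {\it Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 10 (1967), 167--170.

\bibitem{Gy83} A.~Gy\'arf\'as, Vertex coverings by monochromatic paths and cycles, {\it J. Graph Theory} 7 (1983), 131--135.

\bibitem{Gy89} A.~Gy\'arf\'as, Covering complete graphs by monochromatic paths, in {\it Irregularities of Partitions}, Springer, 1989, 89--91.

\bibitem{GSSS} A.~Gy\'arf\'as, G.~N.~S\'ark\"ozy, A.~Seb\H{o} and S.~Selkow, Ramsey-type results for Gallai colorings, {\it J. Graph Theory} 64 (2010), 233--243.

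\bibitem{GS04} A.~Gy\'arf\'as and G.~Simonyi, Edge colorings of complete graphs without tricolored triangles, {\it J. Graph Theory} 46 (2004), 211--216.

\bibitem{LSS} R.~Lang, O.~Schaudt and M.~Stein, Almost partitioning a $3$-edge-colored $K_{n,n}$ into five monochromatic cycles, {\it SIAM J. Discrete Math.} 31 (2017), 1374--1402.

\bibitem{LS} R.~Lang and M.~Stein, Local colourings and monochromatic partitions in complete bipartite graphs, {\it European J. Combin.} 60 (2017), 42--54.

\bibitem{LW} Z.~Liu and C.~Wu, Four-colour counterexamples for monochromatic path partitions, arXiv:2611.06362 (2026).

\bibitem{P14} A.~Pokrovskiy, Partitioning edge-coloured complete graphs into monochromatic cycles and paths, {\it J. Combin. Theory Ser. B} 106 (2014), 70--97.

\bibitem{SS} O.~Schaudt and M.~Stein, Partitioning two-coloured complete multipartite graphs into monochromatic paths and cycles, {\it J. Graph Theory} 91 (2019), 122--147.

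\bibitem{St} M.~Stein, Monochromatic paths in $2$-edge-coloured graphs and hypergraphs, arXiv preprint (2022).

\end{thebibliography}

\end{document}
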